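\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Well-posedness below the energy space]{Well-posedness below the energy space for a 2D fluid-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a two-dimensional irrotational ideal fluid whose free surface is an undamped elastic beam. Alazard, Shao and Yang solved the Cauchy problem globally for data in $H^{s+2}\times H^s$ with $s\ge0$, where $s=0$ is the level of the energy. We prove global well-posedness for all $s>-1/4$ and data of any size. Uniqueness holds without any auxiliary norm, and the flow is real-analytic. The problem is locally well-posed for $s>-1/2$, and this exponent is optimal for a smooth flow. We also show that the periodic weak solutions of Alazard, Kukavica and Tuffaha are unique. The main tool is a paralinearization of the Dirichlet-to-Neumann operator, derived from local Cauchy formulas, whose constants do not depend on the slope of the interface.
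\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}
An incompressible inviscid fluid fills the domain $\Omega(t)=\{(x,y)\in\R^2:y<\eta(t,x)\}$ and moves under gravity with velocity $\nabla\Psi$. Its boundary is an Euler--Bernoulli beam driven by the pressure: $\partial_t^2\eta+\partial_x^4\eta=P|_{y=\eta}$. All physical constants are set to $1$. Let $\psi=\Psi|_{y=\eta}$, and let $\G(\eta)\psi=(\Psi_y-\eta_x\Psi_x)|_{y=\eta}$ be the Dirichlet-to-Neumann operator. In terms of $u=\psi+\partial_t\eta$, the motion is governed by (see \cite{AKT,ASY})
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\eta=\G(\eta)\psi,\qquad \psi=(1+\G(\eta))^{-1}u,\\
&\partial_tu+(1+\partial_x^4)\eta+N=0,\qquad
N=\frac12\psi_x^2-\frac12\frac{(\G(\eta)\psi+\eta_x\psi_x)^2}{1+\eta_x^2}.
\end{aligned}\right.
\end{equation}
Smooth solutions conserve the energy
\[
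E=\frac12\int\big(u\,\G(\eta)\psi+\eta_{xx}^2+\eta^2\big)\,dx.
\]
We write $\HH^s=H^{s+2}\times H^s$, so that the energy lives at the level $s=0$.

Local solutions for an inviscid fluid coupled with a plate were constructed by Kukavica and Tuffaha \cite{KT}. Alazard, Kukavica and Tuffaha \cite{AKT} obtained global weak solutions of \eqref{sys} with finite energy on the torus, without uniqueness. The closest work to ours is that of Alazard, Shao and Yang \cite{ASY}. They proved that on the line every datum in $\HH^0$ generates a global solution, unique in
\[
C(\R;\HH^0)\cap L^4_{\rm loc}(\R;W^{2,\infty}\times L^\infty),
\]
and that the flow is continuous on $\HH^s$ for $s\ge0$. More recently, Wang and Yang \cite{WangYang} treated a damped version of \eqref{sys} at the energy level, and Wan and Yang \cite{WanYang} studied the local theory of hydroelastic waves at low regularity. We know of no earlier result on \eqref{sys} with $s<0$.

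\subsection{Main results}
If $s>-1/2$ and $(\eta,u)\in\HH^s$, then $\eta$ is Lipschitz and $\psi\in H^{1/2}$. Following \cite{AKT}, we define $N$ by the formula
\begin{equation}\label{Sigma}
N=\partial_x\Sigma,\qquad \Sigma=\int_{-\infty}^{\eta}\Psi_x\Psi_y\,dy\in L^1,
\end{equation}
which agrees with \eqref{sys} on $\HH^0$. A \emph{solution} is a real pair in $L^\infty_{\rm loc}(\HH^s)$, for some $s>-1/2$, which satisfies \eqref{sys} in the sense of distributions. It is then continuous in time with values in $\HH^{s'}$ for $s'<s$.

\begin{theorem}\label{T1}
Let $s>-1/4$. For every $(\eta_0,u_0)\in\HH^s(\R)$, the system \eqref{sys} has a global solution in $C(\R;\HH^s)$ with this initial value. Moreover:
\begin{itemize}
\item on any interval containing $0$, it is the only solution in $L^\infty_{\rm loc}(\HH^s)$;
\item for every $T$, the solution map $\HH^s\to C([-T,T];\HH^s)$ is real-analytic;
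\item if $s\ge0$, the energy is conserved.
\end{itemize}
\end{theorem}

For $s<0$ these solutions may have infinite energy, and neither the curvature nor the velocity of the beam need be a function. For $s\ge0$ the theorem removes the $L^4_t$ condition from the uniqueness statement of \cite{ASY} and replaces continuity of the flow by analyticity. Conservation of energy is stated in \cite{ASY} for $s\ge2$; its extension to $s\ge0$ uses only the continuity of the flow.

The second result identifies the threshold of the local theory.

\begin{theorem}\label{T2}
$i)$ Let $s>-1/2$ and $R>0$. There is $T>0$ such that the solution map, defined on smooth data, extends to a real-analytic map from the ball of radius $R$ in $\HH^s(\R)$ to $C([-T,T];\HH^s)$, whose values are solutions.

$ii)$ Let $s<-1/2$ and $t\neq0$. The time-$t$ solution map has no $C^3$ extension from a neighborhood of $0$ in $\HH^s(\R)$ to $\HH^s(\R)$.
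\end{theorem}

\begin{theorem}\label{T3}
On the torus $\T$, part $i)$ of Theorem~\ref{T2} holds, solutions are unique in $L^\infty_{\rm loc}(\HH^s)$ for $s>-1/8$, and Theorem~\ref{T1} holds for $s\ge0$. In particular, the weak solutions of \cite{AKT} are unique.
\end{theorem}

\begin{remark}
One would like global existence in the whole range $s>-1/2$. We do not prove this: for $-1/2<s\le-1/4$ our result is only local. The endpoint $s=-1/2$, where $\eta$ need not be Lipschitz, is not treated either.
\end{remark}

\subsection{Relation to the nonlinear Schr\"odinger equation}
We use the reduction of \cite{ASY}. Let $\theta\ge1/4$ be a smooth even function equal to $|\xi|/(1+|\xi|)$ for $|\xi|\ge1$, and set
\[
q=\theta^{-1/2}(1+\xi^4)^{1/2},\qquad \omega=\theta q=\xi^2-\tfrac12|\xi|+O(1).
\]
We use the same letter for a symbol and its Fourier multiplier. With $U=q\eta+iu$ and $Q=\G(\eta)\psi-\theta u$, the system \eqref{sys} becomes
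\begin{equation}\label{NLS}
\partial_tU+i\omega U=\F,\qquad \F=qQ-iN.
\end{equation}
In \cite{ASY}, $\F$ is estimated at fixed time in $L^2$, using $L^\infty$ bounds on $U$. Below $L^2$ we use three other facts.

First, the quadratic interactions are not resonant. We exploit this in Bourgain's spaces \cite{Bo93}, as Kenig, Ponce and Vega did for quadratic Schr\"odinger equations \cite{KPV}. The first resonant term behaves like $n^{-1}|U|^2U$ at frequency $n$. It produces the threshold $s=-1/2$, which is analogous to the threshold $H^{1/2}$ for the derivative Schr\"odinger equation \cite{Tak}.

Second, the high frequencies exchange little energy with the rest of the solution. This lets us subtract their quadratic energy from $E$ and show that the difference is almost conserved. The idea of an almost conserved energy comes from \cite{Bo98,CKSTT}.

Third, the truncated energy is large, so the slope of the interface may be large too. The paralinearization formulas of \cite{AM,ABZ,ASY} have constants which grow with the slope. We obtain uniform constants by testing the complex velocity against a holomorphic kernel adapted to the tangent line. The slope then enters only through the bounded factor $(1+i\eta_x)^{-1}$.

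\subsection{Notations}
The letters $\lambda,\mu,\nu,M,\Lambda$ denote dyadic numbers $\ge1$. Fix a smooth even function $\chi$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $P_{\le\lambda}=\chi(D/\lambda)$, $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. We write $v_\lambda=P_\lambda v$ and $v_{\le\lambda}=P_{\le\lambda}v$. The functions $v^+$ and $v^-$ are the positive and negative frequency parts of $v$. A prime denotes $\partial_x$, and
\[
J=(1+|D|)^{-1},\qquad b(p)=\frac1{1+ip},\qquad \Phi_\lambda(x)=\lambda\jp{\lambda x}^{-5}.
\]
A symbol of order zero restricted to a dyadic annulus acts by convolution with a function bounded in $L^1$. Such operators are bounded for all the translation invariant norms below, and we use this without comment.

Constants in $\les$ depend only on fixed exponents. Constants denoted $K$ may also depend on the a priori bounds assumed for the data.

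\section{Analytic Preliminaries}

\subsection{Function spaces}
Let $I$ be a time interval with $|I|\le1$. For $\beta\in\R$, let $X^\beta$ be the space with norm $\|\jp{\tau+\omega(\xi)}^\beta\hat v\|_{L^2_{\tau,\xi}}$, and let $X^\beta(I)$ be the space of restrictions to $I$. We also set
\[
\|v\|_{\X}=\big\|\jp{|\tau|-\omega(\xi)}^{3/8}\,\widehat{1_Iv}\big\|_{L^2},\qquad
\|F\|_{\X'}=\sup_{\|\phi\|_\X\le1}\Big|\int_I\!\int F\phi\Big|.
\]
The norm of $\X$ is invariant under conjugation and reflection in $x$, and $\|v\|_\X\le\|1_Iv\|_{X^{3/8}}$.

\begin{lemma}\label{Xsb}
The following hold for $t_0\in I$.
\begin{enumerate}
\item[(a)] $\|v\|_{L^4_{t,x}}\les\|\jp{|\tau|-\omega}^{3/8}\hat v\|_{L^2}$.
\item[(b)] Multiplication by $1_I$ is bounded on $X^{\pm3/8}$, and $\|1_Iv\|_{X^{3/8}}\les|I|^{1/8}\|v\|_{X^{5/8}(I)}$.
\item[(c)] $\|v\|_{C(I;L^2)}\les\|v\|_{X^{5/8}(I)}\les\|v(t_0)\|_{L^2}+\|1_I(\partial_t+i\omega)v\|_{X^{-3/8}}$.
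\item[(d)] $\|v\|_{L^4(I;L^\infty)}\les\|v\|_{X^{5/8}(I)}$.
\item[(e)] If $v_1$ and $v_2$ have frequencies in $\xi\ge M/8$ and $\xi\le-M/8$ respectively, with $M$ large, then
$\|v_1v_2\|_{L^2(I\times\R)}\les M^{-1/2}\|v_1\|_{X^{5/8}(I)}\|v_2\|_{X^{5/8}(I)}$.
\end{enumerate}
Statements (a)--(c) also hold on $\T$.
\end{lemma}

These are classical; see \cite{Bo93,Bo98} and \cite[Chapter 2]{Tao}. Indeed, the spaces are unchanged if $\omega$ is replaced by $\xi^2-|\xi|/2$, and on each half-line this symbol is reduced to $\xi^2$ by a moving frame. Estimate (e) follows from Plancherel's theorem, since the group velocities differ by $\gtrsim M$. By (b), we have $\|1_IF\|_{X^{-3/8}}\les\|F\|_{\X'}$.

\subsection{A trilinear estimate with a variable coefficient}

\begin{lemma}\label{tri}
Let $n$ be large and let $c=c^1+c^2$ on $I\times\R$, where $|c^1|\les1$ and
\[
n\|c^2\|_{L^4}+\|\partial_xc^1\|_{L^4}+n^{-1}\|\partial_tc^1\|_{L^4}\le\beta.
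\]
$i)$ If $v_1,v_2,v_3$ have frequencies in $|\xi|\ge n/2$, then
\[
\Big|\int_I\!\int c\,v_1v_2v_3\Big|\les(n^{-3/4}+\beta/n)\|v_1\|_\X\|v_2\|_\X\|v_3\|_\X.
\]
$ii)$ The same bound holds if $v_1,v_2$ have frequencies in $|\xi|\ge n/8$ and $v_3$ in $|\xi|\le n/100$, provided that $\|v_j\|_\X$ is replaced by $\|1_Iv_j\|_{X^{3/8}}$ for $j=1,2$.
\end{lemma}

\begin{proof}
Extend the $v_j$ by zero outside $I$, and extend $c^1$ continuously by functions independent of $t$. Let $c^3$ be a smooth truncation of $c^1$ to $|\xi|\le\epsilon n$, $|\tau|\le\epsilon n^2$, where $\epsilon$ is a small absolute constant. Then $|c^3|\les1$ and $\|c-c^3\|_{L^4(I\times\R)}\les\beta/n$. By H\"older's inequality and Lemma~\ref{Xsb}(a), we may replace $c$ by $c^3$.

In case $i)$, the part of $v_j$ with $||\tau|-\omega|\ge\epsilon n^2$ has $L^2$ norm $\les n^{-3/4}\|v_j\|_\X$. We estimate the other two factors in $L^4$. It remains to see that the integral vanishes when all three modulations are at most $\epsilon n^2$.

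Order the frequencies so that $|\xi_1|\ge|\xi_2|\ge|\xi_3|\ge n/2$. Since $|\xi_1+\xi_2+\xi_3|\le\epsilon n$, we have $|\xi_1|=|\xi_2|+|\xi_3|+O(\epsilon n)$. Hence $\omega(\xi_1)-\omega(\xi_2)-\omega(\xi_3)\gtrsim n^2$, which is incompatible with $|\tau_1+\tau_2+\tau_3|\le\epsilon n^2$.

In case $ii)$ we argue in the same way. Now $\tau_1$ and $\tau_2$ have the same sign, and $\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)\gtrsim n^2$.
\end{proof}

\section{Low Regularity Dirichlet-to-Neumann Operator}

\subsection{Basics}\label{basics}
We allow complex $\eta$ and $u$, so that Lipschitz estimates will follow from Cauchy's inequality. Analytic dependence of $\G(\eta)$ on a Lipschitz function $\eta$ goes back to \cite{CM}; we need only its elementary variational form. Assume that
\begin{equation}\label{im}
\|\IM\eta'\|_{L^\infty}\le c_0(1+\|\RE\eta'\|_{L^\infty})^{-3},
\end{equation}
where $c_0$ is a small absolute constant. Consider the functions $v(x,z)$ on $\{z<0\}$ with $\nabla v\in L^2$ and $v|_{z=0}\in L^2$. By the Lax--Milgram theorem, for $u\in H^{-1/2}$ there is a unique such $v$ satisfying
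\[
\iint\big[(v_x-\eta'v_z)(\tilde v_x-\eta'\tilde v_z)+v_z\tilde v_z\big]+\int (v\tilde v)|_{z=0}=\int u\,\tilde v|_{z=0}\qquad\text{for all }\tilde v.
\]
Set $\psi=v|_{z=0}$ and $\Sigma=\int(v_x-\eta'v_z)v_z\,dz$. For real data, $v(x,z)=\Psi(x,z+\eta(x))$, and we recover \eqref{sys} and \eqref{Sigma}.

The map $(\eta',u)\mapsto(\psi,\Sigma)$ is holomorphic from its domain in $L^\infty\times H^{-1/2}$ to $H^{1/2}\times L^1$, and it is bounded on bounded sets. It commutes with translations, so it preserves smoothness. Since $Q=(1-\theta)u-\psi$, we obtain
\begin{equation}\label{crude}
\|\psi\|_{H^{1/2}}+\|Q\|_{H^{1/2}}+\|N\|_{H^{-2}}\le K
\end{equation}
on bounded sets, and these three quantities are holomorphic in $(\eta',u)$.

From now on in this section, $\eta,u\in H^\infty$. Define
\[
w=u-\psi=\G(\eta)\psi,\qquad r=w-|D|\psi,\qquad f=\psi'-iw,\qquad g=b(\eta')f^2.
\]
For real data, $W=b(\eta')f$ is the trace of the holomorphic function $\Psi_x-i\Psi_y$, and $N=\frac12\RE g$. In general we set $f^\sharp=\psi'+iw$ and $g^\sharp=b(-\eta')(f^\sharp)^2$, and then $N=\frac14(g+g^\sharp)$. The reflection $x\mapsto-x$ exchanges $f$ with $-f^\sharp$, $g$ with $g^\sharp$, and $r^+$ with $r^-$. So it will suffice to study $f$, $g$ and $r^+$. A direct computation gives
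\begin{equation}\label{alg}
r^+=if^+,\qquad f=\mathsf Lu-(\partial_x+i)Jr,\qquad Q=(|D|J-\theta)u+Jr,
\end{equation}
where $\mathsf Lu=-2i|D|Ju^-$.

The next lemma is known; see \cite{AA} for the first inequality and \cite{AKT,ASY} for the second.

\begin{lemma}\label{rellich}
Let $\eta\in H^\infty$ be real and let $\Psi$ be harmonic with $\nabla\Psi\in H^\infty(\Omega)$. Let $\psi$ and $w$ be its Dirichlet and Neumann data, and $f=\psi'-iw$. Then
\[
\|\jp{\eta'}^{-1}f\|_{L^2}\le2\|w\|_{L^2},\qquad
\|\psi\|_{\dot H^{1/2}}^2\les(1+\|\eta'\|_{L^\infty})\int\psi w.
\]
In particular, $\|f\|_{\dot H^{-1/2}}\les(1+\|\eta'\|_{L^\infty})\|w\|_{\dot H^{-1/2}}$.
\end{lemma}

\begin{proof}
We have $N=\frac12|W|^2-w\,\Psi_y|_{y=\eta}$, and $\int N=0$ by \eqref{Sigma}. Hence $\|W\|_{L^2}^2\le2\|w\|_{L^2}\|W\|_{L^2}$. Next, $\|\psi\|_{\dot H^{1/2}}^2=2\iint v_z|D|v\le2\|v_z\|_{L^2}\|v_x\|_{L^2}$ and $\iint|\nabla\Psi|^2=\int\psi w$.
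\end{proof}

\subsection{Local Cauchy formulas}
Fix $\eps,\kappa\in(0,1/2)$, and let $\Lambda$ be larger than a constant depending on them. In addition to \eqref{im}, we assume that
\begin{equation}\label{H}
|\eta'(x)-\eta'(y)|\le\lambda^{-\eps}\big(|\sigma|^\eps+|\sigma|^{1/2}\big)\qquad\text{for all }\lambda\ge\Lambda,
\end{equation}
where, here and below, $h=x-y$ and $\sigma=\lambda h$. No bound on the size of $\RE\eta'$ is assumed. Given $\lambda\ge\Lambda$, set $\ell=2^{-10}\lambda$ and
\begin{gather*}
p=\frac{\eta(x)-\eta(y)}{x-y},\qquad p_0=\eta'_{\le\lambda}(x),\qquad b_0=b(p_0),\qquad c=P_{\le\ell}b_0,\\
e=ib_0(p-p_0),\qquad\text{so that}\qquad 1+e=b_0(1+ip).
\end{gather*}
We measure the oscillation of the slope by
\begin{gather*}
o=|p-p_0|+|p-\eta'(x)|+|p-\eta'(y)|,\\
o_1=|\sigma|^{-1}\big(|p-\eta'(x)|+|p-\eta'(y)|\big),\qquad o_2=\lambda^{-1}(\Phi_\lambda*|p_0'|)(x).
\end{gather*}
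By \eqref{H},
\begin{equation}\label{oinf}
o\les\lambda^{-\eps}\jp\sigma^{1/2},\qquad o_1\les1+|\sigma|^{\eps-1},\qquad o_2\les1.
\end{equation}
It also follows from \eqref{H} that
\begin{equation}\label{slow}
|b_0(x)|\sim\jp{\eta'(x)}^{-1}\les\jp\sigma^{1/2}\jp{\eta'(y)}^{-1}.
\end{equation}
Since $b(p_1)-b(p_2)=-ib(p_1)b(p_2)(p_1-p_2)$, we deduce
\begin{equation}\label{cb}
|c|\les|b_0|,\qquad |b_0-c|+\lambda^{-1}(|b_0'|+|c'|)+\lambda^{-2}|c''|\les|b_0|^2o_2.
\end{equation}

Let $k(\sigma)=(1-i\sigma)^{-40}$ and $k_\lambda(h)=\lambda k(\lambda h)$. We have
\[
k(\sigma)=\int_0^\infty e^{i\sigma\zeta}\varrho(\zeta)\,d\zeta,\qquad \varrho(\zeta)=\zeta^{39}e^{-\zeta}/39!.
\]
Thus convolution with $k_\lambda$ is invertible on the frequencies $\xi\sim\lambda$.

\begin{lemma}\label{cauchy}
We have $|1+e|\gtrsim\jp\sigma^{-1/2}$ and $|1-i\sigma(1+e)|\gtrsim\jp\sigma^{1/2}$. Moreover,
\begin{equation}\label{CF}
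\int k(\sigma(1+e))f(y)\,dy=0,\qquad
W(x)=\frac1{\pi i}\,{\rm p.v.}\!\int\frac{k(\sigma(1+e))\,b(p)}{x-y}f(y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
The two bounds are clear if $|e|\le1/2$. Otherwise \eqref{oinf} gives $|b_0|\gtrsim\lambda^\eps\jp\sigma^{-1/2}$. Then $|\sigma|$ is large and $|1+e|\ge|b_0|/2\gtrsim\lambda^\eps\jp\sigma^{-1/2}$, which implies both bounds.

Suppose that the data are real and set $Z=x+i\eta$. Then $f(y)\,dy=W(y)\,dZ(y)$ and $\sigma(1+e)=\lambda b_0(Z(x)-Z(y))$. The only pole of $z\mapsto k(\lambda b_0(Z(x)-z))$ is $Z(x)+(i-p_0)/\lambda$. It lies above the graph, because \eqref{oinf} gives
\[
\lambda\big(\eta(x-p_0/\lambda)-\eta(x)\big)\le-p_0^2+C\lambda^{-\eps}|p_0|\jp{p_0}^{1/2}<1.
\]
Hence \eqref{CF} follows from Cauchy's theorem and Plemelj's formula in $\Omega$.

For complex data, consider $\RE(\eta,u)+z\IM(\eta,u)$ with $|z|<2$. These pairs satisfy \eqref{im} and \eqref{H} up to a fixed factor. Both sides of \eqref{CF} are holomorphic in $z$ and agree for real $z$, hence also for $z=i$.
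\end{proof}

We shall use the three functions
\begin{gather*}
\Theta_1=k(\sigma)-k(\sigma(1+e)),\qquad \Theta_2=\Theta_1+\sigma e\,k'(\sigma),\\
\Theta_3=\frac{k(\sigma(1+e))-\chi(\sigma)}{\sigma(1+e)}-\frac{k(\sigma)-\chi(\sigma)}{\sigma}.
\end{gather*}
They are smooth at $\sigma=0$. We estimate them by Taylor's formula in $e$ when $|e|\le1/2$, and term by term with Lemma~\ref{cauchy} when $|e|\ge1/2$. We also use
\[
\partial_ye=ib_0\frac{p-\eta'(y)}h,\qquad \partial_xe=ib_0\frac{\eta'(x)-p}h-ib_0p_0'(1+e).
\]
For $j=1,2$, the derivative $\partial_e\Theta_j$ carries a factor $\sigma$, which compensates for $1/h$. We obtain
\begin{equation}\label{Theta}
\begin{aligned}
|\Theta_j|+\lambda^{-1}|\partial_y\Theta_j|&\les\jp\sigma^{-10}(|b_0|o)^j\qquad(j=1,2),\\
|\Theta_3|+\lambda^{-1}|\nabla_{x,y}\Theta_3|&\les\jp\sigma^{-10}|b_0|(o+o_1+o_2).
\end{aligned}
\end{equation}

\subsection{Estimates uniform in the slope}
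We treat two settings together. Either $\rho=2$ and norms are taken in $x$ at a fixed time, or $\rho=4$ and norms are taken on $I\times\R$. In the second case, the assumptions above hold at each time and $\eta,u\in L^\infty(I;H^j)$ for all $j$.

An \emph{envelope} is a positive sequence $(B_\nu)_{\nu\ge\Lambda}$ such that $B_\mu\le B_\nu\le(\nu/\mu)^\kappa B_\mu$ for $\mu\le\nu$. Set
\[
W^\flat=\jp{\eta'}^{-1}\big(|f_{\le\Lambda}|+|f^\sharp_{\le\Lambda}|\big),
\]
and assume that, for some envelope and all $\nu\ge\Lambda$,
\begin{equation}\label{E}
\|W^\flat\|_{L^\rho}+\|\eta''_{\le\Lambda}\|_{L^\rho}+\sum_{\Lambda<\mu\le\nu}\big(\|\eta''_\mu\|_{L^\rho}+\|u_\mu\|_{L^\rho}\big)\le B_\nu.
\end{equation}
For fixed $h$, the part $\eta_{\le\lambda}$ contributes $O(|h|B_\lambda)$ to the $L^\rho$ norm of $o$. A piece $\eta_\nu$ with $\nu>\lambda$ contributes $O(B_\nu/\nu)$ to that of $o$, and $O(\min(|h|,1/\nu)B_\nu)$ to that of $|\sigma|o_1$. Since $\kappa<1/2$, it follows that, for fixed $h$,
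\begin{equation}\label{orho}
\|o\|_{L^\rho}+\|o_2\|_{L^\rho}\les\jp\sigma B_\lambda/\lambda,\qquad \|o_1\|_{L^\rho}\les(1+|\sigma|^{-1/2})B_\lambda/\lambda.
\end{equation}

\begin{lemma}\label{rlemma}
For $\lambda>\Lambda$,
\begin{equation}\label{rbound}
\|r_\lambda\|_{L^\rho}\les\lambda^{-\eps}B_\lambda,\qquad \|r_\lambda\|_{L^{\rho/2}}\les B_\lambda^2/\lambda,\qquad \sum_{\Lambda<\mu\le\lambda}\|f_\mu\|_{L^\rho}\les B_\lambda.
\end{equation}
The same holds if $u_\mu$ is replaced by $w_\mu$ in \eqref{E}. If $\rho=4$, then also
\begin{equation}\label{Tapprox}
\|\lambda\,k_\lambda*f-ic\,\mathcal T(\eta,f)\|_{L^{4/3}}\les B_\lambda^3/\lambda,
\end{equation}
where
\[
\mathcal T(\eta,f)(x)=\lambda\int k_\lambda'(h)\big(\eta(x-h)-\eta(x)+h\eta'_{\le\lambda}(x)\big)f(x-h)\,dh.
\]
\end{lemma}

\begin{proof}
By \eqref{CF}, $k_\lambda*f=\lambda\int\Theta_1f\,dy$. Write $f=f_{\le\lambda}+\partial_y(\partial_y^{-1}f_{>\lambda})$ and integrate by parts in the second term. By \eqref{slow} and \eqref{Theta}, for $j=1,2$,
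\begin{equation}\label{point}
\Big|\lambda\int\Theta_jf\,dy\Big|\les\lambda\int\jp\sigma^{-9}o^jf^*(y)\,dy,
\end{equation}
where
\[
f^*=W^\flat+\sum_{\Lambda<\mu\le\lambda}|f_\mu|+\lambda\sum_{\mu>\lambda}|\partial_x^{-1}f_\mu|.
\]
Let $Y=\sup_{\mu>\Lambda}\mu^\eps\|r_\mu\|_{L^\rho}/B_\mu$, which is finite. By \eqref{alg}, $\|f_\mu\|_{L^\rho}\les\|u_\mu\|_{L^\rho}+\|r_\mu\|_{L^\rho}$. The same holds with $w_\mu$ in place of $u_\mu$, since $|D|\psi=w-r$. Hence $\|f^*\|_{L^\rho}\les(1+Y\Lambda^{-\eps})B_\lambda$.

Now $r_\lambda^+=if_\lambda^+$ is obtained from $k_\lambda*f$ by a bounded multiplier, and $r_\lambda^-$ is treated by reflection. So \eqref{point} and \eqref{oinf} give $Y\les1+Y\Lambda^{-\eps}$, that is, $Y\les1$. This proves the first and third bounds in \eqref{rbound}. The second follows from \eqref{point} and \eqref{orho}.

Finally, $\lambda k_\lambda*f=ib_0\mathcal T(\eta,f)+\lambda^2\int\Theta_2f\,dy$. The last term is $O(B_\lambda^3/\lambda)$ in $L^{4/3}$, by \eqref{point} and \eqref{orho}. In view of \eqref{cb}, the term $(b_0-c)\mathcal T(\eta,f)$ obeys the same estimate, with $o\,o_2$ in place of $o^2$.
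\end{proof}

Let $m_\lambda=m(D/\lambda)$ be the convolution with ${\rm p.v.}\,k(\lambda h)/(\pi ih)$. Its symbol is
\[
m(\xi)=1\quad(\xi\le0),\qquad m(\xi)=1-2\int_0^\xi\varrho\quad(\xi>0).
\]

\begin{lemma}\label{glemma}
Let $\lambda>\Lambda$, and let $\phi$ have frequencies in $|\xi|\le2\lambda$. Then
\[
\Big|\int\phi\,(g-c\,f\,m_\lambda f)\Big|\les
\begin{cases}\lambda^{-1}B_\lambda^3\|\phi\|_{L^4}&\text{if }\rho=4,\\ B_\lambda^2\|\phi\|_{L^\infty}&\text{if }\rho=2.\end{cases}
\]
\end{lemma}

\begin{proof}
We insert \eqref{CF} into $g=fW$. Since $b(p)=b_0/(1+e)$,
\[
k(\sigma(1+e))b(p)-k(\sigma)c(x)=\chi(\sigma)\big(b(p)-c(x)\big)+\sigma b_0\Theta_3+(k-\chi)(\sigma)(b_0-c)(x).
\]
Only the first term gives a singular kernel, and we symmetrize its contribution in $x$ and $y$. The integral becomes $\frac1{\pi i}\iint\mathcal K(x,y)f(x)f(y)$, where
\begin{align*}
\mathcal K={}&\frac{\chi(\sigma)}2\Big[\frac{\phi(x)-\phi(y)}h\big(b(p)-c(x)\big)-\phi(y)\frac{c(x)-c(y)}h\Big]\\
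&+\lambda\phi(x)\Big[b_0\Theta_3+\frac{(k-\chi)(\sigma)}\sigma(b_0-c)(x)\Big].
\end{align*}
On the support of $\chi(\sigma)$ we have $|b(p)-b_0|\les|b_0|^2o$ and $|\nabla b(p)|\les\lambda|b_0|^2o_1$. Together with \eqref{cb} and \eqref{Theta}, this gives
\[
|\mathcal K|+\lambda^{-1}|\nabla_{x,y}\mathcal K|\les\lambda\jp\sigma^{-9}|b_0(x)|^2(o+o_1+o_2)\,(\Phi_\lambda*|\phi|)(x).
\]
Now decompose
\[
f\otimes f=f_{\le\lambda}\otimes f_{\le\lambda}+\sum_{\mu>\lambda}\big(f_\mu\otimes f_{\le\mu}+f_{\le\mu/2}\otimes f_\mu\big),
\]
and integrate by parts once in the variable of $f_\mu$. By \eqref{slow} and \eqref{rbound},
\begin{equation}\label{fweight}
\|b_0(x)f_{\le\mu}(x-h)\|_{L^\rho}\les\jp\sigma^{1/2}B_\mu\qquad(\mu\ge\Lambda).
\end{equation}
So the two factors $f$ contribute $B_\lambda^2+\sum_{\mu>\lambda}(\lambda/\mu)B_\mu^2\les B_\lambda^2$. We conclude with \eqref{orho} if $\rho=4$, and with \eqref{oinf} if $\rho=2$.
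\end{proof}

The main term in Lemma~\ref{glemma} has the following cancellation. Suppose that in $\int\phi\,c\,f_\mu m_\lambda f_\nu$ one has $\max(\mu,\nu)\ge2^5\lambda$. Since $\phi c$ has frequencies $|\xi|\le3\lambda$, the other two frequencies are comparable and of opposite signs. Adding the two orders, these terms take the form
\begin{equation}\label{HH}
\int\phi\,c\,f_\mu^-\,(1+m_\lambda)f_\nu^+,\qquad\mu\sim\nu.
\end{equation}
As $1+m$ decays exponentially at $+\infty$, the kernel of $1+m_\lambda$ on the frequencies $\xi\sim\nu$ has $L^1$ norm $\les\lambda/\nu$.

\section{Paralinearization of the Problem}

We keep the assumptions of the previous subsection with $\rho=4$, and all integrals are over $I\times\R$. Put $\Lambda'=2^{10}\Lambda$ and assume in addition that, for some $\alpha>0$ and all $\nu\ge\Lambda$,
\begin{equation}\label{A}
\begin{gathered}
\|W^\flat\|_{L^2}+\sum_{\Lambda<\mu\le\Lambda'}\big(\|\eta_\mu''\|_{L^2}+\|u_\mu\|_{L^2}\big)\le\alpha,\\
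\|\partial_t\eta_{\le\nu}\|_{L^4}+\sum_{\Lambda'<\mu\le\nu}\big(\|\eta''_\mu\|_\X+\|u_\mu\|_\X\big)\le B_\nu.
\end{gathered}
\end{equation}
Define
\[
\gamma_\nu=\frac{\Lambda\alpha}\nu+\frac{B_\nu}{\nu^{3/4}}+\frac{B_\nu^2}\nu,\qquad \Gamma=\sum_{\nu\ge\Lambda}\gamma_\nu\log\nu.
\]
Then $\gamma_\nu$ is nonincreasing and $\nu\gamma_\nu$ is nondecreasing. Fix $\lambda>\Lambda'$ and introduce the low frequency velocity
\[
V=c\,f_{\le\ell},
\]
whose frequencies lie in $|\xi|\le4\ell$.

\begin{proposition}\label{para}
Let $\phi$ have frequencies in $\lambda/2\le|\xi|\le2\lambda$. Then
\begin{equation}\label{pg}
\Big|\int\phi\,(g-2V\mathsf Lu)\Big|\les\gamma_\lambda B_\lambda\log\lambda\,\|\phi\|_\X.
\end{equation}
If moreover the frequencies of $\phi$ are negative, then
\begin{equation}\label{pr}
\Big|\lambda\int\phi\,(r+V\eta')\Big|\les\gamma_\lambda B_\lambda\log\lambda\,\|\phi\|_\X.
\end{equation}
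Finally,
\begin{equation}\label{pF}
\|qQ_\lambda\|_{\X'}+\|N_\lambda\|_{\X'}\les\Gamma B_\lambda.
\end{equation}
\end{proposition}

We first sort the dyadic pieces. For $\mu>\Lambda$, split $f_\mu=\mathsf Lu_\mu-(\partial_x+i)Jr_\mu$. We call $\eta''_\mu$, $u_\mu$ and $\mathsf Lu_\mu$ \emph{waves} if $\mu>\Lambda'$. The same functions for $\Lambda<\mu\le\Lambda'$, and $(\partial_x+i)Jr_\mu$ for all $\mu>\Lambda$, are called \emph{remainders}. By \eqref{rbound} and \eqref{A}, a piece of frequency $\mu$ satisfies
\begin{equation}\label{pieces}
\|\text{any piece}\|_{L^4}\les B_\mu,\qquad \|\text{wave}\|_\X\les B_\mu,\qquad \|\text{remainder}\|_{L^2}\les\gamma_\mu.
\end{equation}
For $\Lambda\le n\le\lambda$ dyadic, Lemma~\ref{tri} applies to $c$ with $c^1=P_{\le\ell}\,b(\eta'_{\le n})$ and $\beta\les B_n$. The factor it provides is then
\begin{equation}\label{gain}
n^{-3/4}+\beta/n\les\gamma_n/B_n.
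\end{equation}

\begin{lemma}\label{LH}
Let $v$ be obtained from $\eta''_\nu$ or $u_\nu$, with $\lambda/4\le\nu\le4\lambda$, by a bounded multiplier or a translation. Let $\phi$ have frequencies in $|\xi|\ge\lambda/8$. Then
\begin{gather}
\Big|\int\phi Vv\Big|\les\Gamma B_\lambda\|\phi\|_\X,\label{LH1}\\
\frac1\lambda\Big|\int\phi V'v\Big|+\frac1{\lambda\jp{\lambda h}^{1/2}}\Big|\int\phi\,c\,f'_{\le\ell}(\cdot-h)\,v\Big|\les\gamma_\lambda B_\lambda\log\lambda\,\|\phi\|_\X.\label{LH2}
\end{gather}
Consequently, if $a(D/\lambda)$ has kernel $O(\Phi_\lambda)$, then $\int\phi\,[a(D/\lambda),V]v$ satisfies the bound in \eqref{LH2}.
\end{lemma}

\begin{proof}
Write $f_{\le\ell}=f_{\le\Lambda}+\sum_{\Lambda<\mu\le\ell}f_\mu$. By \eqref{slow}, the first term contributes $\alpha B_\lambda\|\phi\|_\X\le\gamma_\Lambda B_\lambda\|\phi\|_\X$. A remainder in $f_\mu$ contributes $\gamma_\mu B_\lambda\|\phi\|_\X$, by H\"older's inequality. If $f_\mu$ contains a wave, then $\ell>\Lambda'$, so $v$ is a wave as well. Lemma~\ref{tri}$\,i)$ with $n=\mu$ and \eqref{gain} then give the same bound. Summing proves \eqref{LH1}.

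A derivative on $f_\mu$ costs a factor $\mu$, and a derivative on $f_{\le\Lambda}$ costs $\Lambda$, because
\[
\jp{\eta'}^{-1}|f'_{\le\Lambda}|\les\Lambda\,\Phi_\Lambda*W^\flat
\]
by \eqref{slow} at the scale $\Lambda$. The translation by $h$ costs $\jp{\lambda h}^{1/2}$, again by \eqref{slow}. Since $\sum_{\Lambda\le\mu\le\lambda}(\mu/\lambda)\gamma_\mu\les\gamma_\lambda\log\lambda$, this bounds the second term in \eqref{LH2}. For the first term we need in addition
\[
\lambda^{-1}\|c'f_{\le\ell}\|_{L^2}\les B_\lambda^2/\lambda\le\gamma_\lambda,
\]
which follows from \eqref{cb}, \eqref{orho} and \eqref{fweight}.

For the commutator, write $V(x-h)-V(x)=-h\int_0^1V'(x-\vartheta h)\,d\vartheta$ and move the translations onto $\phi$ and $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{para}]
Normalize $\|\phi\|_\X=1$, and call a term \emph{negligible} if it is $O(\gamma_\lambda B_\lambda\log\lambda)$. By Lemma~\ref{glemma}, $\int\phi g$ equals
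\[
\mathcal M_1=\int\phi\,c\,f\,m_\lambda f
\]
up to a negligible term. If $\phi$ has negative frequencies, define $\phi_1$ by requiring $\int\phi\,v=\int\phi_1\,k_\lambda*v$ for all $v$, with $\phi_1$ having the same frequencies as $\phi$. Then $\|\phi_1\|_\X\les1$. By \eqref{alg} and \eqref{Tapprox}, $\lambda\int\phi r$ equals
\[
\mathcal M_2=-\int\phi_1\,c\,\mathcal T(\eta,f)
\]
up to a negligible term.

For $\nu\le\lambda$, the contribution of $\eta_\nu$ to the parenthesis in $\mathcal T$ is $h^2\int_0^1(1-\vartheta)\eta_\nu''(x-\vartheta h)\,d\vartheta$. For $\nu>\lambda$ it is $\eta_\nu(x-h)-\eta_\nu(x)$. So this piece of $\mathcal T$ is a superposition of products of a translate of $\eta_\nu''$ and a translate of $f$. The total mass is $\les\min(1,\lambda/\nu)^2$, and the weight decays rapidly in $\lambda h$.

We split each of the two inputs of $\mathcal M_1$ and $\mathcal M_2$ into a low part $P_{\le\ell}$ and a high part $P_{>\ell}$. Two low parts give zero, by the location of the frequencies.

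\emph{Two high parts.} Consider pieces of frequencies $\mu,\nu>\ell$, and let $M=\max(\lambda,\mu,\nu)$. This pair comes with a weight $\les\lambda/M$. For $\mathcal M_1$ this is \eqref{HH}. For $\mathcal M_2$ it holds because the frequency of $f$ must be $\les\max(\lambda,\nu)$, where $\nu$ is that of $\eta$.

If both pieces are waves, Lemma~\ref{tri}$\,i)$ with $n=\ell$ bounds the integral by $\gamma_\lambda B_M^2/B_\lambda$. If one is a remainder, \eqref{pieces} bounds it by $\gamma_\lambda B_M$. The total is
\[
\les\gamma_\lambda B_\lambda\sum_{M\ge\lambda}(\lambda/M)^{1-2\kappa}\big(1+\log(M/\lambda)\big)\les\gamma_\lambda B_\lambda.
\]

\emph{One low and one high part.} Only high pieces of frequency between $\lambda/4$ and $4\lambda$ contribute. If the high piece is $(\partial_x+i)Jr_\mu$, we put it in $L^2$ and we put the low factor, multiplied by $c$, in $L^4$ by \eqref{E} or \eqref{fweight}. The result is negligible. So we may replace the high part of $f$ by that of $\mathsf Lu$, which has only negative frequencies.

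In $\mathcal M_1$, we have $m_\lambda\mathsf Lu=\mathsf Lu$. Since $m(0)=1$, we also have
\[
m_\lambda f_{\le\ell}=f_{\le\ell}+\lambda^{-1}\pi_\lambda*f'_{\le\ell},\qquad |\pi_\lambda|\les\Phi_\lambda.
\]
By \eqref{LH2}, what remains is $2\int\phi V\mathsf Lu$ plus a negligible term. This proves \eqref{pg}.

In $\mathcal M_2$, the term with $\eta$ low and $\mathsf Lu$ high vanishes, because $\phi_1$ and $\mathsf Lu$ both have negative frequencies. In the term with $f$ low, \eqref{LH2} allows us to replace $f_{\le\ell}(x-h)$ by $f_{\le\ell}(x)$. Since $\int k_\lambda'=\int hk_\lambda'=0$, we have $\mathcal T(\eta,1)=\lambda k_\lambda*\eta'$. We are left with $-\lambda\int\phi_1V\,k_\lambda*\eta'$. Commuting $V$ with the convolution, by Lemma~\ref{LH}, gives $-\lambda\int\phi V\eta'$. This proves \eqref{pr}.

Finally, $qQ_\lambda=qJr_\lambda$ and $qJ$ has order one. So \eqref{pF} follows from \eqref{pg}, \eqref{pr}, \eqref{LH1} and their reflections.
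\end{proof}

\section{Cauchy Problem}

The system is invariant under $(\eta,u)(t)\mapsto(\eta,-u)(-t)$, so we consider only positive times.

\subsection{Local well-posedness}\label{LWP}
Fix $0<\delta<1/2$ and $I=[0,T]$ with $T\le1$. Let $S$ be the space of real pairs $z=(\eta,u)$ such that
\[
\|z\|_S^2=\sum_\nu a_\nu^2<\infty,\qquad a_\nu=\nu^{-\delta}\big(\|U_\nu\|_{X^{5/8}(I)}+T^{-1/8}\|\partial_t\eta_\nu\|_{L^4(I\times\R)}\big).
\]
It embeds in $C(I;\HH^{-\delta})$. We use the same notation in its complexification, adding the norms of the real and imaginary parts.

Given $R$, let $\mathcal O$ be the set of complex $z$ with $\|\RE z\|_S<2R$ and $\|\IM z\|_S<2\epsilon_R$. Here $\epsilon_R>0$ is small enough for \eqref{im} to hold on a fixed multiple of $\mathcal O$. Let $\mathscr D(z)=(\tilde\eta,\tilde u)$ be the solution of
\[
\partial_t\tilde\eta=\theta\tilde u+Q(z),\qquad \partial_t\tilde u=-(1+\partial_x^4)\tilde\eta-N(z),\qquad (\tilde\eta,\tilde u)|_{t=0}=0.
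\]

\begin{proposition}\label{contraction}
The map $\mathscr D$ is holomorphic from $\mathcal O$ to the complexification of $S$, and $\|\mathscr D(z)\|_S\le K(R)T^{1/8}$.
\end{proposition}

\begin{proof}
Suppose first that $z$ is smooth in $x$. As $\eta'$ is bounded in $C^{1/2-\delta}$, condition \eqref{H} holds with $\eps=(1-2\delta)/4$ and $\Lambda=\Lambda(R)$. Choose $0<\kappa'<\min(\delta,1/2-\delta)$ and set
\[
\tilde a_\nu=\nu^{-\kappa'}+\sum_\mu\min(\mu/\nu,\nu/\mu)^{\kappa'}a_\mu,\qquad B_\nu=KT^{1/8}\nu^\delta\tilde a_\nu.
\]
Then $\sum\tilde a_\nu^2\le K$, and $B$ is an envelope with $\kappa=\delta+\kappa'$. Conditions \eqref{E} and \eqref{A} hold with $\alpha=K$. For frequencies up to $\Lambda'$ this follows from \eqref{crude} and Bernstein's inequality. For the others it follows from Lemma~\ref{Xsb}(a),(b).

Since $\delta<1/2$, we have $\Gamma\le K$, and \eqref{pF} gives
\[
\|qQ_\lambda\|_{\X'}+\|N_\lambda\|_{\X'}\le KT^{1/8}\lambda^\delta\tilde a_\lambda.
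\]
For $\lambda\le\Lambda'$ the same bound follows from \eqref{crude}. Lemma~\ref{Xsb}(c) now bounds the $X^{5/8}$ part of $\|\mathscr D(z)\|_S$. For the other part we use the equation for $\tilde\eta$, Lemma~\ref{Xsb}(a),(b), and the bound
\begin{equation}\label{Q4}
\|Q_\nu\|_{L^4(I\times\R)}\le KT^{1/4}\nu^{-1/4},
\end{equation}
which is a consequence of \eqref{crude}.

For general $z$, apply this to $P_{\le n}z$ and let $n\to\infty$. By Subsection~\ref{basics}, $\mathscr D$ is holomorphic with values in $C(I;\HH^{-2})$, so the bound passes to the limit. Being bounded in $S$, the map is also holomorphic with values in $S$.
\end{proof}

By Cauchy's inequality, $\mathscr D$ has Lipschitz constant $K(R)T^{1/8}$ on the set $\{\|\RE z\|_S\le R,\ \|\IM z\|_S\le\epsilon_R\}$. The solution $z^{\rm free}$ of the linear system with data $z_0$ satisfies $\|z^{\rm free}\|_S\le C\|z_0\|_{\HH^{-\delta}}$. Hence, for $T=T(R)$ small, $z\mapsto z^{\rm free}+\mathscr D(z)$ is a contraction on that set whenever $z_0$ lies in
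\[
\mathcal U=\big\{z_0:\ \|\RE z_0\|_{\HH^{-\delta}}<R/2C,\ \ \|\IM z_0\|_{\HH^{-\delta}}<\epsilon_R/2C\big\}.
\]
The fixed point $\mathcal S(z_0)$ is a uniform limit of Picard iterates, so it is a bounded holomorphic function of $z_0\in\mathcal U$. For real $z_0$ it is a solution of \eqref{sys}.

Solutions which belong to $S$ are unique. Indeed, by $\partial_t\eta=\theta u+Q$, Lemma~\ref{Xsb} and \eqref{Q4}, the $S$ norm of a solution on a subinterval is bounded independently of that subinterval. So the contraction estimate applies to two such solutions on all sufficiently short subintervals.

\subsection{A posteriori regularity}\label{reg}
Let $s>-\delta$ and $z_0\in\frac12\mathcal U\cap\HH^s$. The map $\mathcal S$ is Lipschitz on $\frac34\mathcal U$ and commutes with the translations $\tau_a=e^{-a\partial_x}$. For $n$ dyadic, put
\[
d_n=\mathcal S(P_{\le2n}z_0)-\mathcal S(P_{\le n}z_0).
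\]
For complex $a$ with $|a|\le1/(Kn)$, both $\tau_aP_{\le n}z_0$ and $\tau_aP_{\le2n}z_0$ lie in $\frac34\mathcal U$. So $a\mapsto\tau_ad_n$ extends holomorphically to this disk, and Cauchy's inequality gives
\[
\|\partial_x^jd_n\|_{C(I;\HH^{-\delta})}\le K_j\,n^j\|P_{2n}z_0\|_{\HH^{-\delta}}\qquad(j\ge0).
\]
In the same way, $\mathcal S(P_{\le1}z_0)$ is bounded in every $C(I;\HH^j)$. Taking $j=0$ and some $j>s+\delta$, and applying Schur's test, we see that $\sum d_n$ converges in $C(I;\HH^s)$ and that
\[
\|\mathcal S(z_0)\|_{C(I;\HH^s)}\le K(1+\|z_0\|_{\HH^s}).
\]
A locally bounded map which is holomorphic for a weaker norm is holomorphic. Thus $\mathcal S$ is holomorphic from $\frac12\mathcal U\cap\HH^s$ to $C(I;\HH^s)$, and \emph{the time $T$ depends only on the $\HH^{-\delta}$ norm of the data}. In particular, smooth data give smooth solutions. This proves part $i)$ of Theorem~\ref{T2}.

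\subsection{Unconditional uniqueness}\label{uniq}
Let $z\in L^\infty(I;\HH^{-\delta_0})$ be a solution, where $0<\delta_0<1/4$. We show that $z\in S$ for any $\delta\in(2\delta_0,1/2)$, which implies uniqueness. As above, the estimates of Sections 3 and 4 are applied to $P_{\le n}z$, and we then let $n\to\infty$.

At each time, \eqref{H} holds for some fixed $\Lambda$, and \eqref{E} holds with $\rho=2$ and $B_\nu=K\nu^{\delta_0}$. By \eqref{rbound}, Lemma~\ref{glemma} and \eqref{HH},
\begin{equation}\label{L1}
\|\F_\lambda(t)\|_{L^1}\le K\lambda^{2\delta_0}\qquad(\lambda>\Lambda').
\end{equation}
By Lemma~\ref{Xsb}(b),(c),(d), the backward Duhamel operator on $I$ maps $X^{-3/8}$ to $L^4_tL^\infty_x$. By duality, the forward one maps $L^{4/3}_tL^1_x$ to $X^{3/8}$. Hence $\|U_\lambda\|_\X\le K\lambda^{2\delta_0}$.

Using also $\partial_t\eta=\theta u+Q$ and \eqref{Q4}, we obtain \eqref{E} with $\rho=4$ and \eqref{A}, for the envelope $B_\nu=K\nu^{2\delta_0}$. Then \eqref{pF} and Lemma~\ref{Xsb}(c) give $\|U_\lambda\|_{X^{5/8}(I)}\le K\lambda^{2\delta_0}$, the low frequencies being covered by \eqref{crude}. So $z\in S$.

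\subsection{Global well-posedness}

\begin{proposition}\label{apriori}
Let $-1/4<s<0$ and $R,T>0$. Every smooth solution on a subinterval $[0,T_1]$ of $[0,T]$ with $\|(\eta_0,u_0)\|_{\HH^s}\le R$ satisfies
\[
\sup_{[0,T_1]}\|(\eta,u)\|_{\HH^{-1/4}}\le K(s,R,T).
\]
\end{proposition}

\begin{proof}
Choose $\delta\in(-s,1/4)$ and write $\delta=1/4-2\eps$. Let $\Lambda$ be large in terms of $s$, $R$ and $T$, and set
\[
A=\Lambda^{2\delta}=\Lambda^{1/2-4\eps},\qquad A_\nu=\max(\nu,\Lambda^2)^\delta.
\]
We prove by a continuity argument that
\begin{equation}\label{boot}
\|\eta_{\le\Lambda^2}\|_{H^2}+\|w_{\le\Lambda^2}\|_{L^2}\le A,\qquad \|\eta_\nu\|_{H^2}+\|w_\nu\|_{L^2}\le\nu^\delta\quad(\nu>\Lambda^2).
\end{equation}
At $t=0$, we have $\|w\|_{H^s}\le K(R)$ by \eqref{crude}, so \eqref{boot} holds with right-hand sides divided by two. We assume \eqref{boot} on some interval starting at $0$ and improve it by a factor of two. The implicit constants below do not depend on $R$, $T$ or $\Lambda$.

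\smallskip
\emph{Step 1: bounds at fixed time.} By \eqref{boot},
\[
\|\eta'\|_{L^\infty}\les A,\qquad |\eta'(x)-\eta'(y)|\les A|h|^{1/2}+|h|^{1/2-\delta}.
\]
So \eqref{H} holds. Write $f=f^1+f^2$, where $f^1$ and $f^2$ correspond to the harmonic functions with Neumann data $w_{\le\Lambda^2}$ and $w_{>\Lambda^2}$. Lemma~\ref{rellich} gives $\|\jp{\eta'}^{-1}f^1\|_{L^2}\le2A$ and
\[
\|f^2_{\le\Lambda}\|_{L^2}\les\Lambda^{1/2}\cdot A\cdot\Lambda^{2\delta-1}\le A.
\]
By \eqref{slow} at the scale $\Lambda$, we have $\jp{\eta'}^{-1}|v_{\le\Lambda}|\les\Phi_\Lambda*(\jp{\eta'}^{-1}|v|)$ for any $v$. Therefore
\begin{equation}\label{Wb}
\|W^\flat\|_{L^2_x}\les A,\qquad \|W^\flat\|_{L^4_x}\les\Lambda^{1/4}A.
\end{equation}
We apply Lemma~\ref{rlemma} with $\rho=2$, with $w$ in place of $u$, and with $B_\nu=CA_\nu\log\Lambda$. It gives $\|r_\nu\|_{L^2}\les A_\nu$ for $\nu>\Lambda$. Since $|D|\psi=w-r$ and $u=w+\psi$, we get
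\begin{equation}\label{fixed}
\|U_\nu\|_{L^2}+\nu\|\psi_\nu\|_{L^2}+\nu\|Q_\nu\|_{L^2}\les A_\nu\qquad(\nu>\Lambda).
\end{equation}

\smallskip
\emph{Step 2: bounds on short intervals.} Let $I=[t_0,t_1]$ with $|I|\le1/\Lambda$, and set
\[
\Xi=\sup_{\lambda>\Lambda'}\|1_IU_\lambda\|_{X^{3/8}}/A_\lambda.
\]
Suppose that $\Xi\le1/\log\Lambda$. Then \eqref{E} with $\rho=4$ and \eqref{A} hold with
\[
B_\nu=CA_\nu,\qquad \alpha=C\Lambda^{-1/2}A=C\Lambda^{-4\eps}.
\]
Indeed, for frequencies up to $\Lambda'$ we use \eqref{boot}, \eqref{Wb}, \eqref{fixed} and Bernstein's inequality, whose factor $\Lambda^{1/4}$ is compensated by $|I|^{1/4}$. For higher frequencies we use the bound on $\Xi$, together with $\partial_t\eta=\theta u+Q$ and \eqref{fixed}. It follows that
\begin{equation}\label{gammas}
\Gamma\les\Lambda^{-3\eps},\qquad \gamma_M\les M^{-1/2-2\eps}\quad(M>\Lambda^2).
\end{equation}
By \eqref{pF}, \eqref{fixed} and Lemma~\ref{Xsb}(c),
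\begin{equation}\label{X58}
\|U_\lambda\|_{X^{5/8}(I)}\les A_\lambda\qquad(\lambda>\Lambda').
\end{equation}
Lemma~\ref{Xsb}(b) then gives $\Xi\les\Lambda^{-1/8}$. Since the solution is smooth, $\Xi$ is continuous in $t_1$ and vanishes at $t_1=t_0$. So \eqref{gammas} and \eqref{X58} hold on every such interval $I$.

\smallskip
\emph{Step 3: energy of one dyadic block.} For $M>\Lambda^2$, set
\[
E_M=\int\big(\eta\,(1+\partial_x^4)\eta_M+u\,\theta u_M\big)\,dx.
\]
Then $\|\eta_M\|_{H^2}^2+\|u_M\|_{L^2}^2\les E_M$. We claim that
\begin{equation}\label{flux}
|E_M(t_1)-E_M(t_0)|\les\Lambda^{-3\eps}M^{2\delta-1/2}.
\end{equation}
By the equations,
\[
\tfrac12\big(E_M(t_1)-E_M(t_0)\big)=\int_I\!\int\big(r\,J(1+\partial_x^4)\eta_M-N\,\theta u_M\big).
\]
We apply \eqref{pr} and \eqref{pg} with $\lambda=M$, recalling that $\eta$, $u$ and $r$ are real and that $N=\frac12\RE g$. The test functions have $\X$ norm $\les M^\delta$. So the error is $O(\gamma_MM^{2\delta}\log M)$, which is acceptable by \eqref{gammas}. The main term is
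\[
-2\RE\, i\int_I\!\int V\Big[\big(J(1+\partial_x^4)\eta_M^-\big)\big(|D|\eta^+\big)-\big(\theta u_M^+\big)\big(\theta u^-\big)\Big].
\]
Only frequencies $|\xi|\sim M$ of $\eta$ and $u$ contribute. By Lemma~\ref{LH}, we can move multipliers from one factor to the other at the cost of the same error.

Put $\mathcal P=\theta^2P_M$. Since $|D|J(1+\partial_x^4)=\theta^2q^2$ at these frequencies, the bracket may be replaced by
\[
(\mathcal Pq\eta^-)(q\eta^+)-(\mathcal Pu^-)u^+=\tfrac12\Big[(\mathcal PU^-)U^++\overline{(\mathcal PU^+)U^-}\Big].
\]
The terms containing both $U$ and $\bar U$ have cancelled. What remains is a product of two waves traveling in opposite directions.

Now decompose $V=c\,f_{\le\ell}$ as in Lemma~\ref{LH}. The term $c\,f_{\le\Lambda}$ and the remainders have total $L^2$ norm $\les\Gamma$. By Lemma~\ref{Xsb}(e) and \eqref{X58}, they contribute $O(\Gamma M^{2\delta-1/2})$. The waves $\mathsf Lu_\mu$ with $\mu\le\ell$ have total $\X$ norm $\les B_M$. By Lemma~\ref{tri}$\,ii)$ with $n=M$ and \eqref{gain}, they contribute $O(\gamma_MM^{2\delta})$. In view of \eqref{gammas}, this proves \eqref{flux}.

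\smallskip
\emph{Step 4: conclusion.} We sum \eqref{flux} over $M$ and over at most $(1+T)\Lambda$ intervals. Since $2\delta<1/2$,
\begin{equation}\label{total}
\sum_{M>\Lambda^2}|E_M(t)-E_M(0)|\les(1+T)\Lambda\cdot\Lambda^{-3\eps}\Lambda^{4\delta-1}=(1+T)\Lambda^{-3\eps}A^2.
\end{equation}
As $E_M(0)\le K(R)M^{-2s}$ and $-s<\delta$, we get $E_M(t)=o(M^{2\delta})$ as $\Lambda\to\infty$, uniformly in $t$ and $M>\Lambda^2$. Since $w_M=\theta u_M+Q_M$, this and \eqref{fixed} improve the second half of \eqref{boot}.

For the first half, consider $\mathcal E=2E-\sum_{M>\Lambda^2}E_M$. Using $w=\theta u+Q$ and $u=w+\psi$, we find
\[
\mathcal E=\int\big(\eta\,(1+\partial_x^4)\eta_{\le\Lambda^2}+w\,w_{\le\Lambda^2}+\psi w\big)\,dx+\int\big(Q\,u_{>\Lambda^2}-w\,\psi_{>\Lambda^2}\big)\,dx.
\]
By \eqref{fixed}, the last integral is $O(\sum_{\nu\ge\Lambda^2}\nu^{2\delta-1})=O(1)$. The three terms in the first integral have nonnegative integrals, and
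\[
\|\eta_{\le\Lambda^2}\|_{H^2}^2+\|w_{\le\Lambda^2}\|_{L^2}^2+\int\psi w\,dx\les\mathcal E+1.
\]
Now $\mathcal E(0)\le K(R)\Lambda^{-4s}=o(A^2)$. Since $E$ is conserved, \eqref{total} gives $\mathcal E(t)=o(A^2)$. This improves the first half of \eqref{boot}, so \eqref{boot} holds on $[0,T_1]$.

By \eqref{boot} and \eqref{fixed}, $\eta$ is bounded in $H^{7/4}$ and $u_{>\Lambda}$ is bounded in $H^{-1/4}$. Finally, $\|\Sigma\|_{L^1}\le\frac12\int\psi w\,dx\les A^2$. So the equation for $u$ bounds $\partial_tu_{\le\Lambda}$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $s>-1/4$ and $z_0\in\HH^s$. By Subsection~\ref{reg} with $\delta=1/4$ and Proposition~\ref{apriori}, the solutions with data $P_{\le n}z_0$ are smooth and global. On each interval $[0,T]$, they are bounded in $\HH^{-1/4}$ uniformly in $n$.

We can therefore cover $[0,T]$ by finitely many intervals of the local theory, with length independent of $n$, and pass to the limit on each of them in turn. By Subsection~\ref{reg}, the limit belongs to $C([0,T];\HH^s)$. The solution map is analytic near $z_0$, as a finite composition of analytic maps. Uniqueness was proved in Subsection~\ref{uniq}. If $s\ge0$, the energy is conserved by density, because $E$ is continuous on $\HH^0$.
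\end{proof}

\subsection{The periodic problem}
We now prove Theorem~\ref{T3}. View $\eta$ and $u$ as periodic functions on $\R$. Norms and integrals in $x$ are taken over one period, while integrals in $y$ or $h$ remain over $\R$. The function $\Psi_x-i\Psi_y$ is bounded and $k$ decays, so \eqref{CF} still holds. Lemma~\ref{tri}, Sections 3 and 4, and Subsections~\ref{LWP} and~\ref{reg} use only parts (a)--(c) of Lemma~\ref{Xsb}. They therefore hold without change.

In Subsection~\ref{uniq}, part (d) is not available. Instead, \eqref{L1}, Bernstein's inequality and the dual of (a) give
\[
\|\F_\lambda\|_{\X'}\les\|\F_\lambda\|_{L^{4/3}}\le K\lambda^{2\delta_0+1/4}.
\]
By Lemma~\ref{Xsb}(c) and \eqref{Q4}, $z\in S$ for $2\delta_0+1/4<\delta<1/2$. Such a $\delta$ exists when $\delta_0<1/8$.

For smooth solutions, the energy and Lemma~\ref{rellich} bound $\|\eta\|_{H^2}$, $\|w\|_{L^2}$ and $\|\psi\|_{\dot H^{1/2}}$. The mean of $u$ grows at most linearly in time. So the $\HH^0$ norm stays bounded on bounded intervals, and we conclude for $s\ge0$ as in the proof of Theorem~\ref{T1}.

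Finally, a weak solution in the sense of \cite{AKT} has $(\eta,\psi)\in L^\infty_t(H^2\times H^1)$, so $(\eta,u)\in L^\infty_t\HH^0$ is a solution in our sense. That paper allows any gravity $g_0\ge0$. This only adds the linear term $(g_0-1)\eta$ to $N$, which does not affect the uniqueness proof.\qed

\section{Optimality of the Local Theory}

We prove part $ii)$ of Theorem~\ref{T2} by computing the third derivative of the flow at $0$, following the method of \cite{Bo97}. Recall from \cite{CS} that $\G(\eta)=|D|+\G_1+\G_2+\cdots$, where
\[
\G_1=D\eta D-|D|\eta|D|,\qquad \G_2=|D|\eta|D|\eta|D|-\tfrac12\big(D^2\eta^2|D|+|D|\eta^2D^2\big).
\]
Put $\psi_0=Ju$ and $\psi_1=-J\G_1\psi_0$. The linear part of $\F$ is bounded and acts only on the frequencies $|\xi|\le1$. The quadratic and cubic parts are
\begin{align*}
\F_2&=qJ\G_1\psi_0-\tfrac i2\big((\psi_0')^2-(|D|\psi_0)^2\big),\\
\F_3&=qJ\G_2\psi_0+i\eta'\psi_0'|D|\psi_0+qJ\G_1\psi_1-i\big(\psi_0'\psi_1'+\psi_1|D|\psi_0\big).
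\end{align*}
The symbol of $\G_1$, from the frequency $\xi'$ to the frequency $\xi$, is $\xi\xi'-|\xi||\xi'|$. It vanishes unless $|\xi-\xi'|=|\xi|+|\xi'|$. Consequently $\F_2$, as a bilinear form in $U$ and $\bar U$, has a bounded symbol. This symbol is $O(n^{-2})$ when the two input frequencies are $n+O(1)$ and $-n+O(1)$.

Fix $t\ne0$ and a small $\varkappa>0$, and let $\hat U_0=1_{[n,n+\varkappa]}$ with $n$ large. The solution with data $\epsilon U_0$ has an expansion $\epsilon U^{(1)}+\epsilon^2U^{(2)}+\epsilon^3U^{(3)}+\cdots$, with $U^{(1)}=e^{-it\omega}U_0$.

The Fourier transform of $U^{(2)}$ is supported at distance $O(1)$ from $\{0,\pm2n\}$, and it is $O(n^{-2})$. Near $0$, this follows from the size of the symbol. Near $\pm2n$, it follows by integrating in time a phase of size $\gtrsim n^2$. So $U^{(2)}$ contributes $O(n^{-2})$ to $\hat U^{(3)}$. The same is true of the terms of $\F_3$ which contain $\psi_1$, since $\psi_1$ has frequencies $O(1)$ and a symbol $O(n^{-2})$.

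In the first two terms of $\F_3$, output frequencies near $n$ come only from the interaction $U\bar UU$. Its symbol varies by $O(n^{-2})$ when the frequencies vary by $O(1)$. So we may evaluate it on $U=e^{inx}$, where to leading order $\eta=n^{-2}\cos nx$ and $\psi_0=n^{-1}\sin nx$. Modulo third harmonics and errors $O(n^{-2})$,
\[
qJ\G_2\psi_0=\frac1n\Big(\frac12-\frac14\Big)\sin nx,\qquad i\eta'\psi_0'|D|\psi_0=-\frac i{4n}\cos nx.
\]
The sum is $-\frac i{4n}e^{inx}$. Hence the symmetrized symbol equals $-\frac i{4n}+O(n^{-2})$.

The phase of this interaction is
\[
\omega(\xi_1-\xi_2+\xi_3)-\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)=O(\varkappa^2).
\]
If $\varkappa^2|t|$ is small, we obtain $|\hat U^{(3)}(t,\xi)|\ge c_t/n$ for $\xi\in[n,n+\varkappa]$ and $n$ large, where $c_t>0$ does not depend on $n$. Thus, with another constant $c_t'>0$,
\[
\frac{\|U^{(3)}(t)\|_{H^s}}{\|U_0\|_{H^s}^3}\ge c_t'\,n^{-1-2s},
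\]
which is unbounded when $s<-1/2$. A $C^3$ extension of the time-$t$ map would make this ratio bounded. This completes the proof of Theorem~\ref{T2}.\qed

\end{document}
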